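\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{statement}{Statement}
\newtheorem{theorem}{Theorem}
\def\proof{\smallskip\noindent{\it Proof.} }
\def\e{\epsilon}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\rk{\mathrm{Rank}}
\def\Fo{F{\o}lner}

\begin{document}
\title{A short proof of the uniform existence of the\\ integrated density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short elementary proof of Elek's theorem
that the integrated density of states exists uniformly on antiexpander graphs
with uniform patch frequency. A separate counting argument shows that the
antiexpander hypothesis can be omitted.

\tableofcontents

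\section{Introduction}
The moment method shows easily that the eigenvalue distributions of large
pieces of a homogeneous graph converge weakly. Uniform convergence of the
distribution functions is more delicate, because the limit may have jumps.
Elek \cite{Elek} proved it for a large class of graphs without any group
action. Our purpose is to prove his theorem using only linear algebra and
the Weierstrass approximation theorem. We begin by recalling the problem.

\subsection{Amenable graphs and the integrated density of states}
Let $G$ be an infinite connected graph with vertex degrees at most $d$.
Consider finite connected spanned (that is, induced) subgraphs $G_n$, with
vertex sets $V_n$, and let $\partial G_n$ be the set of vertices of $V_n$ that
have a neighbour outside $V_n$. The subgraphs form a {\bf \Fo\ sequence} if
$|\partial G_n|/|V_n|\to 0$, and $G$ is {\bf amenable} if it has such a
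sequence.

For a finite self-adjoint matrix $M$, let $\mu_M$ be the uniform probability
measure on its eigenvalues, listed with multiplicity. The {\bf normalized
spectral distribution function} of $M$ is
$$N_M(\lambda)=\mu_M\big((-\infty,\lambda]\big)\,.$$
A symmetric kernel $A:V(G)\times V(G)\to\bR$ restricts to matrices $A_n$ on
$V_n\times V_n$, its {\bf finite volume approximations}. The {\bf integrated
density of states} of $A$ {\bf exists uniformly} if there is a monotone right
continuous function $\sigma_A$ such that $\|N_{A_n}-\sigma_A\|_\infty\to 0$
along every \Fo\ sequence.

\subsection{The antiexpander case}
Uniform existence was first established in settings such as Cayley graphs of
amenable groups \cite{DLMSY,Elekstrong} and Delone graphs \cite{LS}. Elek found
a common generalization. Its terms are defined in Section \ref{defs}.

\begin{statement}\label{selek} {\rm \cite[Theorem 2]{Elek}}
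Suppose that $G$ is an amenable colored graph in which every \Fo\ sequence is a
weakly convergent antiexpander. Then the integrated density of states of every
self-adjoint finite range pattern-invariant operator on $G$ exists uniformly.
\end{statement}

Elek introduces a metric on finite graphs. He cuts each $G_n$ into bounded
pieces, passes to subsequences along which the frequencies of the pieces
stabilize, and matches pieces between disjoint copies of $G_n$ and of $G_m$.
This produces Cauchy subsequences in his metric, along which a rank estimate
gives uniform convergence. The limit is identified by means of a von Neumann
algebra attached to the sequence.

Two other routes to uniform convergence are close to ours. For uncolored
graphs, Pogorzelski \cite{Pog} shows that the whole sequence is Cauchy in
Elek's metric. This rests on the Equipartition Theorem of \cite{Elekfinite}
(see also \cite{NS}). In the presence of an amenable group action, Lenz and
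Veseli\'c \cite{LV} construct the limit as a trace, approximate each of its
jumps by counting finitely supported eigenfunctions, and finish with a lemma
from measure theory. Veprev \cite{Vep} has recently carried the analysis of
the jumps over to amenable unimodular random networks.

\subsection{The general case}
Without a decomposition into bounded pieces, the usual tool is arithmetic.
L\"uck's determinant argument \cite{Lueck} was extended to algebraic
coefficients over sofic groups by Thom \cite{Thom}, and to integer
coefficients on arbitrary weakly convergent graph sequences by Ab\'ert, Thom
and Vir\'ag \cite{ATV}. For sofic groups, Jaikin-Zapirain removed the
restriction on the coefficients. His theorem has the following consequence,
which is mentioned as a conjecture in \cite{Elek}.

\begin{statement}\label{sjaikin} {\rm \cite{Jaikin}}
Let $\Gamma_1\supseteq\Gamma_2\supseteq\dots$ be finite index normal subgroups
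of a group $\Gamma$, with trivial intersection. Let $B\in\bC\Gamma$ be
self-adjoint, and let $B_n$ be the induced operator on $L^2(\Gamma/\Gamma_n)$.
Then $N_{B_n}$ converges uniformly to the spectral distribution function of $B$.
\end{statement}

For random operators over sofic groups, the case of finitely many rational
coefficients is treated in \cite{DPS}, where the case of real coefficients is
recorded as open. A similar question is raised in \cite{Vep}.

\subsection{Our results}
\noindent{\bf Main result} {\it (Theorem \ref{main}) Statement \ref{selek}
holds. Its complete proof is contained in Section \ref{short}.}

\vskip0.1in
Like Elek, we use moments, and we cut $G_n$ into bounded pieces at the price of
a perturbation of small rank. The simplification is that we never count the
pieces, and never compare those of $G_n$ with those of $G_m$. We use only that
their eigenvalues belong to {\it one finite set, independent of $n$}. Between
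consecutive points of this set $N_{A_n}$ is nearly constant. Hence finitely
many continuous test functions determine $N_{A_n}$ up to a small uniform
error, and the sequence is Cauchy. No graph metric, subsequence, limit operator
or analysis of jumps is needed.

Section \ref{general} is a supplement, and Section \ref{short} does not depend
on it. There we obtain such a finite set for arbitrary sparse matrices with
entries in a fixed finite set of reals. This removes the antiexpander
hypothesis from Statement \ref{selek} (Theorem \ref{strong}), which to our
knowledge is new. It also gives an elementary proof of Statement \ref{sjaikin}.

\section{Graph sequences and their operators}\label{defs}
All the definitions in this section are those of \cite{Elek}.

\subsection{Weak convergence and antiexpanders}
From now on $G$ is an {\bf $(X,S)$-graph}: its vertices carry colors from a
finite set $X$, and its directed edges carry colors from a finite set $S$. We
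regard the ball $B_r(x)$ as a colored spanned subgraph rooted at $x$, and call
its isomorphism class its {\bf type}. A ball of radius $r$ has at most
$(d+1)^r$ vertices, so there are finitely many types for each $r$. For such a
type $\alpha$, let $p_{G_n}(\alpha)$ be the proportion of the vertices of $G_n$
whose $r$-ball in $G_n$ has type $\alpha$.

\begin{definition}
The sequence $\{G_n\}$ is {\bf weakly convergent} \cite{BS} if
$p_{G_n}(\alpha)$ converges for all $r$ and $\alpha$. It is an
{\bf antiexpander} (or hyperfinite) if for each $\e>0$ there is a $K$ such that
every $G_n$ can be split into components of at most $K$ vertices by deleting at
most $\e|E(G_n)|$ edges.
\end{definition}
An amenable graph has {\bf uniform patch frequency} if each of its \Fo\
sequences is weakly convergent. It is an {\bf antiexpander graph} if each of
them is an antiexpander.

\subsection{Pattern-invariant operators}
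\begin{definition}
A kernel $A:V(G)\times V(G)\to\bR$ is a {\bf finite range pattern-invariant
operator} if, for some integer $s\geq1$,
\begin{itemize}
\item $A(x,y)=0$ whenever $d_G(x,y)>s$;
\item $A(x,y)=A(x',\phi(y))$ for every rooted colored isomorphism
$\phi:B_s(x)\to B_s(x')$ and every $y\in B_s(x)$.
\end{itemize}
\end{definition}
Since there are finitely many types, the entries of $A$ lie in a finite set
$F\subset\bR$. Each row has at most $(d+1)^s$ nonzero entries, so the absolute
row sums are bounded by some $R>0$. If $A$ is self-adjoint, it follows that the
eigenvalues of all the $A_n$ lie in $[-R,R]$.

\section{Finite range operators on antiexpander graphs}\label{short}
Fix a self-adjoint finite range pattern-invariant operator $A$, with $s$, $F$
and $R$ as above, and a \Fo\ sequence $\{G_n\}$. Write $\mu_n=\mu_{A_n}$.

\subsection{The moments}
The first lemma is the standard moment argument.

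\begin{lemma}\label{moments}
If $\{G_n\}$ is weakly convergent, then $\int f\,d\mu_n$ converges for every
continuous function $f:\bR\to\bR$.
\end{lemma}
\proof
By the Weierstrass theorem on $[-R,R]$, it suffices to take $f(t)=t^k$ with
$k\geq1$. Put $r=ks$. In a nonzero term of
$$A^k(x,x)=\sum_{x_1,\dots,x_{k-1}}A(x,x_1)A(x_1,x_2)\cdots A(x_{k-1},x)\,,$$
all the balls $B_s(x_i)$ lie in $B_r(x)$. So $A^k(x,x)$ depends only on the
type $\alpha$ of $B_r(x)$. Call it $c(\alpha)$, and put $c(\alpha)=0$ for types
that do not occur in $G$.

If $B_r(x)\subseteq G_n$, then $A_n^k(x,x)=A^k(x,x)$, and $x$ has the same
$r$-ball in $G_n$ as in $G$. The other vertices of $G_n$ are within distance
$r$ of $\partial G_n$, so there are $o(|V_n|)$ of them. Since
$|A_n^k(x,x)|\leq R^k$,
$$\int t^k\,d\mu_n=\frac1{|V_n|}\sum_{x\in V_n}A_n^k(x,x)
=\sum_\alpha c(\alpha)\,p_{G_n}(\alpha)+o(1)\,,$$
and the right hand side converges. \qed

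\subsection{A finite set of eigenvalues}
\begin{lemma}\label{finite}
If $\{G_n\}$ is an antiexpander, then for each $\e>0$ there is a finite set
$\Lambda\subset\bR$ such that, for all large $n$, every bounded open interval
$I$ disjoint from $\Lambda$ satisfies $\mu_n(I)\leq\e$.
\end{lemma}
\proof
Let $\eta=\e/(2(d+1)^s)$. Since $|E(G_n)|\leq d|V_n|$, there is a $K$ such that
every $G_n$ splits into components of at most $K$ vertices when we delete a set
of edges with at most $\eta|V_n|$ endpoints. Let $\Lambda$ consist of the
eigenvalues of all symmetric matrices of size at most $K$ with entries in $F$.
This set is finite.

Put $C_n(x,y)=A_n(x,y)$ if $x$ and $y$ lie in the same component, and
$C_n(x,y)=0$ otherwise. Then $C_n$ is block diagonal, and its eigenvalues lie
in $\Lambda$. If $A_n(x,y)\neq C_n(x,y)$, then $x$ and $y$ are joined in $G$ by
a path of length at most $s$, which must use a deleted edge or leave $G_n$. So
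$x$ is within distance $s$ of an endpoint of a deleted edge or of
$\partial G_n$. Counting nonzero rows, we get for large $n$
$$\rk(A_n-C_n)\leq(d+1)^s\big(\eta|V_n|+|\partial G_n|\big)\leq\e|V_n|\,.$$

Let $I=(a-h,a+h)$ be disjoint from $\Lambda$, and let $U$ be the span of the
eigenvectors of $A_n$ with eigenvalues in $I$. For $0\neq u\in U$,
$$\|(A_n-a)u\|<h\|u\|\leq\|(C_n-a)u\|\,,$$
where the second inequality holds because $C_n$ is symmetric and has no
eigenvalue in $I$. Thus $A_n-C_n$ is injective on $U$, and
$\dim U\leq\e|V_n|$. \qed

\subsection{The main result}
\begin{theorem}\label{main}
Let $G$ be an infinite antiexpander $(X,S)$-graph with uniform patch frequency,
and let $A$ be a self-adjoint finite range pattern-invariant operator on $G$.
Then there is a monotone right continuous function $\sigma_A$ such that
$N_{A_n}\to\sigma_A$ uniformly along every \Fo\ sequence.
\end{theorem}
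\proof
Given $\e>0$, take $\Lambda$ from Lemma \ref{finite}, and list
$\Lambda\cup\{-R,R\}$ as $\lambda_0<\dots<\lambda_l$. For $1\leq j\leq l$, let
$f_j$ be $1$ on $(-\infty,\lambda_{j-1}]$, $0$ on $[\lambda_j,\infty)$, and
linear in between. If $\lambda_{j-1}\leq\lambda<\lambda_j$, then $f_j$ and the
indicator function of $(-\infty,\lambda]$ differ only on
$(\lambda_{j-1},\lambda_j)$, and by at most $1$. Hence for all large $n$
$$\Big|N_{A_n}(\lambda)-\int f_j\,d\mu_n\Big|
\leq\mu_n\big((\lambda_{j-1},\lambda_j)\big)\leq\e\,.$$
Every $N_{A_n}$ equals $0$ on $(-\infty,\lambda_0)$ and $1$ on
$[\lambda_l,\infty)$. Therefore, for large $n$ and $m$,
$$\|N_{A_n}-N_{A_m}\|_\infty\leq
2\e+\max_{1\leq j\leq l}\Big|\int f_j\,d\mu_n-\int f_j\,d\mu_m\Big|\,.$$
By Lemma \ref{moments} the maximum tends to $0$ as $n,m\to\infty$. So
$\{N_{A_n}\}$ is uniformly Cauchy, and its uniform limit is monotone and right
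continuous.

Taking terms alternately from two \Fo\ sequences gives a \Fo\ sequence. Hence
all \Fo\ sequences have the same limit. \qed

\vskip0.1in
\noindent{\bf Remark:} The proof applies to any symmetric matrices $A_n$ on
$V_n$ that have entries in a fixed finite set, vanish when $d_G(x,y)>s$, and
agree with $A$ in the rows $x$ for which $B_s(x)\subseteq G_n$. With
$A=\Delta_G$ and $s=1$, this includes the Laplacians $\Delta_{G_n}$ of the
subgraphs themselves. Alternating between these and the finite volume
approximations of $\Delta_G$ shows that the two limits agree.

\section{Removing the antiexpander hypothesis}\label{general}
The antiexpander hypothesis was used only in Lemma \ref{finite}. We now reach
the conclusion of that lemma without it. Let $F\subset\bR$ be any finite set
and $D$ a positive integer. An {\bf $(F,D)$-matrix} is a finite symmetric
matrix with entries in $F$ and at most $D$ nonzero entries in each row.

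We shall count the images, under such a matrix, of the vectors whose
coordinates lie in a suitable finite set. The rank gives a lower bound for this
count, while the number of eigenvalues that are not small gives an upper bound.
Connections between such counts and $L^2$-invariants are familiar from the
entropy theory of algebraic actions \cite{Elekentropy,Hayes}.

\subsection{Two counting lemmas}
The first lemma uses sets of polynomial values, a device known from the study
of sums of dilates (compare \cite{KL}).

\begin{lemma}\label{digits}
For all $F$, $D$ and $\eta>0$, there are finite sets
$\Sigma,\Sigma'\subset\bR$, both containing $0$ and $1$, such that
$$\log|\Sigma|\geq1/\eta\,,\qquad\log|\Sigma'|\leq(1+\eta)\log|\Sigma|\,,$$
and every $(F,D)$-matrix, of any size $q$, maps $\Sigma^q$ into $(\Sigma')^q$.
\end{lemma}
\proof
We may assume that $0,1\in F$ and $D\geq2$. For $j\geq1$, let $\Sigma_j$ be the
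set of sums of $D^j$ terms, each a product of $j$ elements of $F$, with
repetitions allowed. An $(F,D)$-matrix maps $\Sigma_j^q$ into $\Sigma_{j+1}^q$,
and $\Sigma_j$ contains $0,1,\dots,D^j$. There are at most $(j+1)^{|F|}$
different products, and a sum uses each of them between $0$ and $D^j$ times. So
$$j\log2\leq\log|\Sigma_j|\leq(j+1)^{|F|}\log(D^j+1)\,.$$
The upper bound grows polynomially in $j$. Hence
$\log|\Sigma_{j+1}|\leq(1+\eta)\log|\Sigma_j|$ for infinitely many $j$. Take
$\Sigma=\Sigma_j$ and $\Sigma'=\Sigma_{j+1}$ for a large such $j$. \qed

\vskip0.1in
The second lemma is a robust form of Odlyzko's observation \cite{Odl} that an
$m$-dimensional subspace contains at most $2^m$ vectors with coordinates
$\pm1$. It is a crude version of the small ball estimates of Rudelson and
Vershynin \cite{RV}, and we prove it directly.

\begin{lemma}\label{count}
Let $\Sigma'\subset\bR$ be a finite nonempty set whose points are at least
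$\gamma>0$ apart, and let $W\subseteq\bR^q$ be a subspace of dimension $m$.
Then at most $e^{4q}|\Sigma'|^m$ points of $(\Sigma')^q$ lie within Euclidean
distance $\gamma\sqrt q/2$ of $W$.
\end{lemma}
\proof
We may assume that $\gamma=1$ and $k=q-m\geq1$. Let $Q$ be a $k\times q$ matrix
whose rows are an orthonormal basis of $W^\perp$, so that
$\|Qy\|=\mathrm{dist}(y,W)\leq\|y\|$. By the Cauchy--Binet formula, the squares
of the $k\times k$ minors of $Q$ add up to $\det(QQ^T)=1$. Hence some set $J$
of $k$ columns has $|\det Q_J|\geq2^{-q/2}$.

Fix the $m$ coordinates outside $J$, in one of the $|\Sigma'|^m$ possible ways,
and let $Y$ consist of those points to be counted that have these coordinates.
The $k$-dimensional cubes
$$\{y+u\,:\,|u_i|<1/2\mbox{ for }i\in J,\ u_i=0\mbox{ for }i\notin J\}\,,
\qquad y\in Y,$$
are disjoint. They lie in one affine subspace, on which $Q$ is injective and
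multiplies volume by $|\det Q_J|$. Their images lie in the ball
$\|z\|\leq\sqrt q$ of $\bR^k$, whose volume is at most
$\int_{\bR^k}e^{\pi(q-\|z\|^2)}\,dz=e^{\pi q}$. Therefore
$|Y|\leq2^{q/2}e^{\pi q}\leq e^{4q}$. \qed

\subsection{Small eigenvalues}
\begin{proposition}\label{small}
For all $F$, $D$ and $\e>0$, there is a $\delta>0$ such that every
$(F,D)$-matrix $M$ satisfies
$\mu_M\big((-\delta,\delta)\setminus\{0\}\big)\leq\e$.
\end{proposition}
\proof
Take $\Sigma$ and $\Sigma'$ from Lemma \ref{digits} with $\eta=\e/5$. Let
$L=\max_{t\in\Sigma}|t|$, let $\gamma$ be the least distance between two
distinct points of $\Sigma'$, and put $\delta=\gamma/(2L)$.

Let $M$ have size $q$ and rank $r$. Let $W$ be the span of its eigenvectors
with eigenvalues outside $(-\delta,\delta)$, and let $m=\dim W$. We must show
that $r-m\leq\e q$.

For $x\in\Sigma^q$, the vector $Mx$ belongs to $(\Sigma')^q$, and its distance
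from $W$ is at most $\delta\|x\|\leq\gamma\sqrt q/2$. On the other hand, $M$
has $r$ independent columns, and the $|\Sigma|^r$ vectors of $\Sigma^q$
supported on the corresponding coordinates have distinct images. By Lemma
\ref{count},
$$|\Sigma|^r\leq e^{4q}|\Sigma'|^m\,.$$
Taking logarithms and dividing by $\log|\Sigma|$, we obtain
$r\leq4\eta q+(1+\eta)m$. So $r-m\leq5\eta q=\e q$. \qed

\subsection{Uniform convergence for sparse matrices}
\begin{theorem}\label{strong}
Fix $F$ and $D$, and let $\{M_n\}$ be a sequence of $(F,D)$-matrices such that
$\int t^k\,d\mu_{M_n}$ converges for each $k\geq 1$. Then $N_{M_n}$ converges
uniformly. In particular, the conclusion of Theorem \ref{main} holds for every
amenable $(X,S)$-graph with uniform patch frequency.
\end{theorem}
\proof
All the eigenvalues lie in a fixed interval $[-R,R]$. So the measures
$\mu_{M_n}$ satisfy the conclusion of Lemma \ref{moments}, by the Weierstrass
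theorem.

Let $\e>0$. For $\lambda\in[-R,R]$, each $M_n-\lambda$ is an
$(F\cup(F-\lambda),D+1)$-matrix. By Proposition \ref{small}, there is a bounded
open interval $I_\lambda$ centered at $\lambda$ such that
$\mu_{M_n}(I_\lambda\setminus\{\lambda\})\leq\e$ for all $n$. Choose finitely
many of these intervals covering $[-R,R]$, and let $\Lambda$ be the set of their
centers and endpoints. An interval disjoint from $\Lambda$ either misses
$[-R,R]$ or lies in one of the sets $I_\lambda\setminus\{\lambda\}$. So the
conclusion of Lemma \ref{finite} holds as well. The Cauchy estimate in the
proof of Theorem \ref{main} used nothing else, and the first assertion follows.

On a graph with uniform patch frequency, the $A_n$ are $(F,(d+1)^s)$-matrices,
and their moments converge by Lemma \ref{moments}. Alternating between two \Fo\
sequences again shows that they have the same limit. \qed

\vskip0.1in
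\noindent{\bf Remark:} Theorem \ref{strong} also holds for Hermitian matrices
with entries in a fixed finite subset of $\bC$. Indeed, replacing $P+iQ$, with
$P$ and $Q$ real, by the symmetric matrix
$\left(\begin{smallmatrix}P&-Q\\Q&P\end{smallmatrix}\right)$ doubles every
multiplicity and leaves the normalized distribution unchanged.

Statement \ref{sjaikin} follows. Each entry of $B_n$ is a sum of some of the
finitely many coefficients of $B$, and each row has at most
$|\mathrm{supp}\,B|$ nonzero entries. For large $n$, the $k$-th moment of
$\mu_{B_n}$ is the coefficient of the identity in $B^k$, which is the $k$-th
moment of the spectral measure of $B$. So $N_{B_n}$ converges uniformly, and
the limit is the distribution function of that measure, because a compactly
supported measure is determined by its moments.

\end{document}
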